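\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\bA{\mathbb{A}}\def\bL{\mathbb{L}}\def\bbD{\mathbb{D}}
\def\bD{\mathbf{D}}\def\Dbc{\mathbf{D}^{\mathrm{b}}_{\mathrm{c}}}
\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}\def\cO{\mathcal{O}}\def\cS{\mathcal{S}}\def\fX{\mathfrak{X}}
\def\Perv{\mathrm{Perv}}\def\Crit{\mathrm{Crit}}\def\TS{\mathrm{TS}}
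\def\id{\mathrm{id}}\def\pr{\mathrm{pr}}\def\vir{\mathrm{vir}}\def\vol{\mathrm{vol}}
\def\rH{\mathrm{H}}\def\tp{\mathsf{T}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Perverse pullbacks from oriented charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khan, Kinjo, Park and Safronov attach a perverse $t$-exact pullback functor to a morphism of higher Artin stacks with an oriented relative exact $(-1)$-shifted symplectic, or merely d-critical, structure. We give a short proof of their theorem. One explicit holomorphic flow shows that oriented critical charts are stably isomorphic, uniquely up to isotopy. The functor and its compatibilities are then inherited from vanishing cycles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Pullback along a morphism of complex varieties seldom preserves perverse sheaves. Two operations which do preserve them are the shifted pullback $p^\dag=p^*[\dim p]$ along a smooth morphism $p\colon U\to B$ and the vanishing cycle functor $\phi_f$ of a function $f$ on $U$. The composite $\phi_fp^\dag$ takes values in perverse sheaves on the relative critical locus $\Crit_{U/B}(f)$. Khan, Kinjo, Park and Safronov \cite{KKPS} proved that these composites glue to a \emph{perverse pullback} for any morphism $X\to B$ with an oriented relative d-critical structure. The purpose of this paper is to give a simpler proof.

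\subsection*{Gluing vanishing cycles}

When $B$ is a point, the problem is to construct the perverse sheaf of cohomological Donaldson--Thomas theory. It has two classical solutions.
\begin{itemize}
\item Brav, Bussi, Dupont, Joyce and Szendr\H{o}i \cite{BBDJS} compare the critical charts of Joyce \cite{Joyce} through algebraic embeddings. They prove that a symmetry of a chart acts on vanishing cycles by its determinant. See \cite{BBBBJ,Descombes} for Artin stacks, and \cite{HHR} for a study of the moduli of charts up to $\bA^1$-isotopy.
\item Kiem and Li \cite{KiemLi} glue along biholomorphic maps between charts of equal dimension. They control the ambiguity by isotopies obtained from vector fields.
\end{itemize}
The proof in \cite{KKPS} develops the first solution in families. Ours is closer to the second.

\subsection*{Perverse pullbacks}

We prove the main theorem of \cite{KKPS}, which reads as follows for sheaves with coefficients in a field. Its precise form, for d-critical structures and more general coefficients, is Theorem~\ref{thm:stacks}.

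\begin{maintheorem}\label{thm:main}
Let $\pi\colon X\to B$ be a morphism of higher Artin stacks locally of finite type over $\C$. Suppose given a derived enhancement $\fX\to B$ with a relative exact $(-1)$-shifted symplectic structure, and a square root of $\det(\bL_{\fX/B})$. These data determine a perverse $t$-exact functor
\[\pi^\varphi\colon\Dbc(B)\longrightarrow\Dbc(X),\]
given locally by vanishing cycles. It is compatible with
\begin{enumerate}
\item smooth pullback in $B$,
\item smooth pullback in $X$,
\item symplectic pushforward along a smooth morphism $B\to S$,
\item finite pushforward in $B$,
\item Verdier duality,
\item products.
\end{enumerate}
\end{maintheorem}

\subsection*{Oriented charts}

We keep the charts algebraic, but compare them by germs of holomorphic maps, and we make the orientation part of the chart. The proof then rests on a single geometric fact (Corollary~\ref{cor:charts}):
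\begin{quote}
Two oriented charts at a point become isomorphic after adding copies of the plane $(\bA^2,z_1z_2)$, and the isomorphism is unique up to isotopy.
\end{quote}
Existence and uniqueness both come from the vector field \eqref{eq:field}. It is an instance of the homotopy method of Moser \cite{Moser} and Tougeron \cite{Tougeron}, and it is given by a closed formula, so singularities and nilpotents in the base cause no trouble. Since vanishing cycles are invariant under isotopy, they glue. By the same token, a natural isomorphism defined on charts glues as soon as it commutes with adding one plane. This treats all the compatibilities at once.

This argument replaces the following parts of \cite{KKPS}: the structure theory of critical morphisms and the gluing along their zigzags (\S\S3.3--3.4), the algebraic deformation of \'etale morphisms (\S3.6), the smooth descent of charts (\S4.1), stabilization by orthogonal bundles through Grassmannians and hyperbolic localization (\S5.1), and the analysis of symmetries and nonlinear stabilizations (\S\S5.2--5.3).

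No result of \cite{KKPS} is used in the proof. We take from that paper the definitions, in particular graded orientations and the sum over critical values, and the idea of reaching derived categories through Beilinson's theorem. Describing the canonical bundle by its fibers is an idea of \cite{Joyce}, also used in \cite{BBBBJ,KKPS}. Apart from standard sheaf theory, our inputs are the Thom--Sebastiani theorem, Beilinson's theorem and, in the last section only, the relative Darboux theorem. All three are inputs of \cite{KKPS} as well.

\subsection*{Conventions}

A scheme is a disjoint union of separated schemes of finite type over $\C$, and sheaves on it are treated componentwise. A stack is a higher Artin stack locally of finite type over $\C$. Points are $\C$-points. Analytic spaces keep their nilpotents. The coefficient ring $R$ is commutative and Noetherian of finite global dimension. For a scheme $X$ we write $\Perv(X)\subset\Dbc(X)$ for the algebraically constructible perverse sheaves and complexes, and $\bD(X)=\mathrm{Ind}\,\Dbc(X)$. These categories are extended to stacks by smooth descent.

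We write shifts as tensor factors $R[k]$ on the right. We identify $R[k]\otimes R[l]=R[k+l]$ and move such factors by the braiding. Every isomorphism below is locally an isomorphism of unshifted functors combined with these identifications. A diagram \defterm{commutes with the Koszul sign} if its two sides differ exactly by the sign obtained by going around it with the factors $R[k]$ alone. Such signs are already present for the functors $p^\dag$.

\section{Schemes and stacks}

In this section we collect three pieces of general formalism.

\subsection{Descent from schemes}

A \defterm{chain} is a sequence of stacks $X_0\to\dots\to X_\ell$. A morphism of chains $X'_\bullet\to X_\bullet$ is \defterm{smooth} if $X'_\ell\to X_\ell$ and all the maps $X'_i\to X_i\times_{X_{i+1}}X'_{i+1}$ are smooth. It is a \defterm{cover} if they are also surjective. Both classes are stable under composition and termwise base change, and every chain has a cover by a chain of schemes.

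Fix a chain $X$ and consider the chains smooth over $X$, with smooth morphisms between them. A \defterm{sheaf} is a presheaf of $\infty$-categories on this category which satisfies descent along the semisimplicial \v{C}ech nerves of covers. Examples are the constructible complexes, or the line bundles, on one term of the chain or on a fixed base change of it. A \defterm{basis} is a full subcategory $\cC$ of chains of schemes which contains a cover of $X$, and which contains every chain of schemes smooth over one of its objects.

The next lemma is standard; compare \cite[Chapter 3, \S1.4]{GR}.

\begin{lemma}\label{lm:descent}
Every sheaf $F$ is the right Kan extension of its restriction to a basis. Consequently sections of $F$, morphisms of sheaves into $F$, and isomorphisms between such morphisms extend uniquely from a basis.
\end{lemma}
\begin{proof}
Let $\cD$ be a full subcategory which contains a cover $Z\to X$ and is stable under $-\times_XZ$. With $Z^\bullet$ the \v{C}ech nerve, consider
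\[F(X)\xrightarrow{u}\lim_{Y\in\cD}F(Y)\xrightarrow{v}\lim_nF(Z^n)\xrightarrow{w}\lim_{Y,n}F(Y\times_XZ^n).\]
The map $vu$ is invertible by descent. The two projections of $Y\times_XZ^n$ identify $wv$ with pullback along $Y\times_XZ^\bullet\to Y$, which is again invertible by descent. So $v$ and $u$ are invertible.

Define $k$-geometric stacks by the usual induction, starting from schemes. For a $k$-geometric chain, the above applies with $\cD$ the $(k-1)$-geometric chains over it. For a chain of schemes, it applies with $\cD$ the members of the basis over it. The claim follows by transitivity of Kan extensions.
\end{proof}

\subsection{Determinant lines}

By a line bundle we mean a \emph{continuous} complex line bundle on the space of points, with a locally constant parity in $\Z/2\Z$. The braiding carries the Koszul sign. On a stack, a line bundle is a compatible family of these. A perfect complex $E$ has a determinant $\det(E)$, which is multiplicative in fiber sequences, associatively and commutatively \cite{KM}. Over a field, the isomorphism attached to a fiber sequence is computed from its long exact sequence. We fix natural isomorphisms $\det(E[1])\cong\det(E)^{-1}\cong\det(E^\vee)$ compatible with direct sums. For a smooth morphism $X\to Y$ we put $K_{X/Y}=\det(\bL_{X/Y})$.

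\subsection{Exact two-forms}

For a morphism of stacks $X\to B$, the group of relative exact two-forms of degree $-1$ is
\[\cS(X/B)=\rH^0\bigl(X,\operatorname{fib}(d_B\colon\cO_X\to\bL_{X/B})\bigr).\]
An element is represented by a function with a nullhomotopy of its differential. Suppose that $B$ is a scheme and that $X$ is closed, with ideal $I$, in an affine scheme $U$ smooth over $B$. In degrees $\geq-1$ the map $d_B$ is represented by the map of two-term complexes $[I/I^2\to\cO_U/I^2]\to[I/I^2\to\Omega_{U/B}|_X]$. Hence
\begin{equation}\label{eq:S}
\cS(X/B)=\{f\in\cO(U)/I^2 : d_Bf|_X=0\},
\end{equation}
naturally in $X\subset U\to B$.

\section{Constructible sheaves}

In this section we recall the vanishing cycle functor and prove the two facts about it on which the gluing depends.

\subsection{Vanishing cycles}

For a closed subset $Z$ of a locally compact Hausdorff space $U$, write $\cF_Z$ for the restriction of a complex $\cF$ to $Z$, extended by zero, and $\Gamma_Z\cF$ for its local cohomology complex. For a continuous function $f\colon U\to\C$ put
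\[\Gamma_f=\Gamma_{\{\Re f\leq0\}},\qquad \phi_f\cF=\bigoplus_{\zeta\in\C}(\Gamma_{f-\zeta}\cF)_{f^{-1}(\zeta)}.\]
Suppose that $f$ is a regular function on a scheme of finite type and $\cF$ is constructible. Then finitely many summands are nonzero, $\phi_f\cF$ is constructible, and $\phi_f$ is perverse $t$-exact; see \cite[\S8.6, Corollary 10.3.13]{KS} and \cite{Schuermann}. We use four natural maps, the last two in this algebraic setting.

\begin{enumerate}
\item[(V1)] A continuous map $a\colon U'\to U$ gives $a^*\colon a^*\phi_f\cF\to\phi_{f\circ a}a^*\cF$. By smooth base change it is invertible if $a$ is a topological submersion.
\item[(V2)] A proper map $c\colon U'\to U$ gives $\phi_fc_*\cF\cong c_*\phi_{f\circ c}\cF$, by proper base change.
\item[(V3)] There is a Thom--Sebastiani isomorphism $\phi_f\cF\boxtimes\phi_g\cG\cong\phi_{f\boxplus g}(\cF\boxtimes\cG)$ \cite{MasseyTS}, \cite[Corollary 1.3.4]{Schuermann}. More precisely, near a point where $(f,g)=(\zeta,\zeta')$ both sides are supported on $f^{-1}(\zeta)\times g^{-1}(\zeta')$. There the isomorphism is the restriction of the map
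\[\Gamma_{f-\zeta}\cF\boxtimes\Gamma_{g-\zeta'}\cG\longrightarrow\Gamma_{f\boxplus g-\zeta-\zeta'}(\cF\boxtimes\cG)\]
which enlarges supports.
\item[(V4)] The complex $\Gamma_{f-\zeta}\cF\otimes\Gamma_{\zeta-f}\cG$ is supported on $\{\Re f=\Re\zeta\}$, hence on finitely many fibers of $f$. So its restriction to $f^{-1}(\zeta)$ is a direct summand, and forgetting supports gives a pairing
\[\phi_f\cF\otimes\phi_{-f}\cG\longrightarrow\cF\otimes\cG.\]
For $\cG=\bbD\cF$ the resulting pairing with values in $\omega_U$ is perfect \cite{MasseyD}. Indeed, take $\zeta=0$ and $Z_\pm=\{\pm\Re f\geq0\}$. The adjoint of the pairing is a summand of the natural map $(\Gamma_{Z_-}\cF)_{Z_+}\to\Gamma_{Z_-}(\cF_{Z_+})$, and both sides of this map are the cone of $\cF_{\{\Re f<0\}}\to\Gamma_{Z_-}\cF$.
\end{enumerate}

\begin{lemma}\label{lm:formal}
The maps \textup{(V1)--(V4)} commute with one another. Moreover, \textup{(V1)} and \textup{(V2)} respect composition, \textup{(V3)} is unital, associative and commutative, and \textup{(V4)} is symmetric.
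\end{lemma}
\begin{proof}
A map to $\Gamma_Z\cF$ from a complex supported on $Z$ is determined by its composite with $\Gamma_Z\cF\to\cF$. Before restriction to fibers, each of (V1)--(V3) is the unique lift of an identity map, and (V4) just forgets supports. So each diagram reduces to the same diagram with the functors $\phi$ omitted.
\end{proof}

\subsection{Homotopies and the hyperbolic plane}

An \defterm{LG pair} over a scheme $B$ is a smooth $B$-scheme $U$ with a function $f$. Its critical locus $\Crit_{U/B}(f)$ is the zero scheme of $d_Bf$. For $\cF\in\Dbc(B)$ we write $\cF|_U$ for the ordinary pullback. The complex $\phi_f(\cF|_U)$ is supported on $\Crit_{U/B}(f)$. Indeed, elsewhere $U$ is locally $B\times\C^n$ with $f$ one of the fiber coordinates, and a half-disc has the cohomology of a disc.

\begin{lemma}\label{lm:homotopy}
Let $(U,f)$ and $(V,g)$ be analytic open subsets of LG pairs over $B$. Let $a_t\colon U\to V$, $t\in[0,1]$, be a continuous family of maps over $B$ with $g\circ a_t=f$, whose restriction to a closed subset $X\subset U$ does not depend on $t$. Then the map $a_t^*\colon\phi_g(\cF|_V)|_X\to\phi_f(\cF|_U)|_X$ does not depend on $t$.
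\end{lemma}
\begin{proof}
Extend the family constantly to $a\colon U\times\R\to V$. Apply (V1) for $a$, followed by the inverse of (V1) for the projection $\pr\colon U\times\R\to U$. On $X\times\R$ this gives a map $\pr^*(\phi_g(\cF|_V)|_X)\to\pr^*(\phi_f(\cF|_U)|_X)$ whose restriction to $X\times\{t\}$ is $a_t^*$. Since $\pr^*$ is fully faithful, this map is pulled back from $X$.
\end{proof}

Let $q=z_1z_2$ on $\bA^2$. The rotation $\rho(z_1,z_2)=(z_2,-z_1)$ has determinant $1$, and $q\circ\rho=-q$.

\begin{lemma}\label{lm:plane}
The complex $\phi_q(R[2])$ is a free module of rank one placed at the origin in degree $0$. It is generated by the class $\eta$ of the line $\{z_2=0\}$. The swap $z_1\leftrightarrow z_2$ sends $\eta$ to $-\eta$, and the pairing \textup{(V4)} sends $\eta\otimes\rho^*\eta$ to $1$.
\end{lemma}
\begin{proof}
The stalk of $\phi_q(R)$ at the origin is the cohomology of the pair $(\C^2,\{\Re q>0\})$. The map $(z_2,q)$ identifies $\{\Re q>0\}$ with the product of $\C^\times$ and a half-plane. So the stalk is $R[-2]$, generated by the coboundary of the winding number of $z_2$, which is $\eta$. The winding numbers of $z_1$ and $z_2$ add up to that of $q$, which is zero. This gives the action of the swap. Finally, $\rho^*\eta$ is the class of $\{z_1=0\}$, and the two lines have intersection number $1$.
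\end{proof}

\subsection{Extension from the heart}

We use the following consequence of Beilinson's equivalence $\bD^{\mathrm b}(\Perv(Y))\cong\Dbc(Y)$ \cite{Beilinson} and of the universal property of bounded derived $\infty$-categories \cite[Corollary 7.4.12]{BCKW}.

\begin{proposition}\label{prop:Beilinson}
Let $R$ be a field and let $Y,Z$ be schemes of finite type. Restriction is an equivalence from the $\infty$-category of $t$-exact functors $\Dbc(Y)\to\Dbc(Z)$ to the category of exact functors $\Perv(Y)\to\Perv(Z)$. The same holds for contravariant functors and for functors of several variables.
\end{proposition}

\section{D-critical structures}

In this section $X\to B$ is a morphism of schemes. We prove that its oriented charts are stably unique.

\subsection{Critical charts}

\begin{definition}
Let $s\in\cS(X/B)$. A \defterm{chart} is an LG pair $(U,f)$ over $B$ with an identification of $\Crit_{U/B}(f)$ with an open subscheme of $X$, such that $s$ is locally the class of $f$ under \eqref{eq:S}. Its \defterm{dimension} is $\dim(U/B)$. We call $s$ a \defterm{d-critical structure} if the charts cover $X$.
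\end{definition}

Fix a d-critical structure. Adding a nondegenerate quadratic form in new variables turns a chart into a chart. The \defterm{stabilization} of $U=(U,f)$ is the chart $U^+=(U\times\bA^2,f\boxplus q)$.

All derivatives and tangent spaces in this section are taken along the fibers over $B$. At a point $x$ of the critical locus, the Hessian $H$ of $f$ is a symmetric bilinear form on $T_xU$ whose kernel is the Zariski tangent space $T_xX$. So it is nondegenerate on $N=T_xU/T_xX$.

\begin{definition}
Let $(U,f)$ and $(V,g)$ be charts at $x$. An \defterm{equivalence} is a germ at $x$ of a biholomorphic map $a\colon U\to V$ over $B$ which restricts to the identity of the analytic space $X$ and satisfies $g\circ a=f$. An \defterm{isotopy} is a continuous family of equivalences, defined on a common neighborhood of $x$.
\end{definition}

At every point of $X$ near $x$, the differential of an equivalence is the identity on the tangent space of $X$ and induces an isometry of the spaces $N$.

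\subsection{Equivalences of charts}\label{sect:equivalences}

Choose fiber coordinates $u=(u_1,\dots,u_n)$ centered at $x$, so that $U$ is locally $B\times\C^n$. The entries of the column vector $\nabla f$ generate the ideal $I$ of $X$. To make sense of flows, embed a neighborhood of the image of $x$ in $B$ into some $\C^j$, and extend all given functions holomorphically to a neighborhood of $x$ in $\C^j\times\C^n$. The formulas below are evaluated there, and the results are restricted to $B\times\C^n$.

For a symmetric matrix $A$ of holomorphic functions put
\[f_A=f+(\nabla f)^\tp A\,\nabla f.\]

\begin{lemma}\label{lm:flow}
Suppose that $f_A$ and $f$ have the same Hessian at $x$. Then there is a germ $\Psi_A$ of an automorphism of $U$ over $B$, restricting to the identity of $X$, such that $f_A\circ\Psi_A=f$. Moreover, $\Psi_0=\id$, and for a continuous family $A_t$, $t\in[0,1]$, of such matrices the maps $\Psi_{A_t}$ form a continuous family on a common neighborhood of $x$.
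\end{lemma}
\begin{proof}
The Hessian of $f_A$ at $x$ is $H+2HA(x)H$, so $HA(x)H=0$. Differentiating gives
\[\nabla f_{rA}=(1+rM)\nabla f,\qquad M_{kl}=\sum_i\bigl(2\,\partial_k\partial_if\cdot A_{il}+\partial_if\cdot\partial_kA_{il}\bigr).\]
The matrix $M(x)=2HA(x)$ has square zero. So $1+rM$ is invertible near $x$ for all $r\in[0,1]$, and we may define the vertical vector field
\begin{equation}\label{eq:field}
\xi_r=-(1+rM^\tp)^{-1}A\,\nabla f.
\end{equation}
It vanishes at $x$, so its flow $\psi_r$ exists near $x$ for $r\in[0,1]$. We have
\[\xi_r^\tp\,\nabla f_{rA}=-(\nabla f)^\tp A\,\nabla f=-\partial_rf_{rA},\]
so $f_{rA}\circ\psi_r$ is independent of $r$. Put $\Psi_A=\psi_1$. The entries of $\xi_r$ lie in $I$, so the inclusion $X\to U$ is a constant solution of the flow equation. By uniqueness of solutions, applied over each infinitesimal neighborhood of $x$ in $X$, the flow restricts to the identity of $X$. The last assertions follow from \eqref{eq:field} and the continuous dependence of flows on parameters.
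\end{proof}

\begin{theorem}\label{thm:charts}
Let $(U,f)$ and $(V,g)$ be charts at $x$ of the same dimension.
\begin{enumerate}
\item There is an equivalence $U\to V$.
\item An equivalence $a\colon U\to U$ with $\det(da_x)=1$ is isotopic to the identity.
\end{enumerate}
\end{theorem}
\begin{proof}
We use twice the following remark: as $b$ ranges over constant matrices, $bH$ ranges over all linear maps vanishing on $T_xX$.

(1) Restrict fiber coordinates of $V$ to $X$ and extend them to $U$. This gives a germ $a\colon U\to V$ over $B$ which is the identity on $X$. Adding $b\nabla f$ to $a$ preserves this property and adds $bH$ to $da_x$. The spaces $N$ of the two charts are nondegenerate of the same dimension. So we can arrange that $da_x$ induces an isometry between them. Then $a$ is biholomorphic, and $g\circ a$ has Hessian $H$ at $x$.

Both $f$ and $g$ represent $s$ for the diagonal embedding of $X$ in $U\times_BV$. By \eqref{eq:S} their difference lies in the square of its ideal. Pulling back along $(\id,a)$ gives $g\circ a-f\in I^2$. So $g\circ a=f_A$ for some $A$, and $a\circ\Psi_A$ is an equivalence.

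(2) Since $a$ is the identity on $X$, we can write $a(u)=u+C\nabla f$ for a matrix $C$ of functions. Send a constant matrix $b$ to the endomorphism of $N$ induced by $1+bH$. This is a surjective affine map to $\mathrm{End}(N)$, so the preimage of the connected group $\mathrm{SO}(N)$ is path connected. It contains $0$ and $C(x)$. Join them in it by a path $b_t$, and put
\[C_t=b_t+t\,(C-C(x)),\qquad a_t(u)=u+C_t\nabla f.\]
The maps $a_t$ are automorphisms which restrict to the identity of $X$ and preserve $H$, and they join $\id$ to $a$.

It remains to correct them so that they preserve $f$. Taylor's formula
\[f(u+v)=f(u)+(\nabla f)^\tp v+v^\tp G(u,v)\,v\]
gives $f\circ a_t=f_{A'_t}$, where $A'_t$ is the symmetric part of $C_t+C_t^\tp G(u,C_t\nabla f)\,C_t$. Here $A'_0=0$, and $(\nabla f)^\tp A'_1\nabla f=0$ on $U$ because $f\circ a=f$. So $A_t=A'_t-tA'_1$ satisfies
\[f\circ a_t=f_{A_t},\qquad A_0=A_1=0.\]
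By Lemma~\ref{lm:flow}, the maps $a_t\circ\Psi_{A_t}$ form an isotopy from $\id$ to $a$.
\end{proof}

\subsection{Orientations}

A nondegenerate form $H$ on a space $N$ with coordinates $z_1,\dots,z_m$ defines the element
\[\vol^2_H=(-1)^{m(m-1)/2}\det(H_{kl})\,(dz_1\wedge\dots\wedge dz_m)^{\otimes2}\in\det(N^\vee)^{\otimes2}.\]
It is independent of the coordinates, and the sign makes it multiplicative for orthogonal sums. For the Hessian of $q$ it equals $(dz_1\wedge dz_2)^{\otimes2}$. For a chart $U$ put $K_U=K_{U/B}|_X$. The exact sequence $0\to N^\vee\to T_x^\vee U\to T_x^\vee X\to0$ and $\vol_H^2$ give an isomorphism
\[\kappa\colon K_{U,x}^{\otimes2}\xrightarrow{\ \sim\ }K^\vir_{X/B,x}:=\det(T_x^\vee X)^{\otimes2}.\]
It is compatible with equivalences. It is also compatible with adding a quadratic form, if we tensor with the element $\vol^2$ of that form. So by Theorem~\ref{thm:charts}(1), all charts induce the same topology on the family of lines $K^\vir_{X/B,x}$. This defines the \defterm{virtual canonical bundle} $K^\vir_{X/B}$.

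\begin{definition}
An \defterm{orientation} is a line bundle $\cL$ with an isomorphism $o\colon\cL^{\otimes2}\cong K^\vir_{X/B}$. An \defterm{oriented chart} is a chart $U$ with an isomorphism $\theta\colon\cL\cong K_U$, defined on an analytic open subset of its critical locus, such that $\kappa\circ\theta^{\otimes2}=o$. We orient $U^+$ by $\theta\wedge dz_1\wedge dz_2$. An equivalence is \defterm{oriented} if it respects the isomorphisms $\theta$.
\end{definition}

If the dimension of $U$ has the parity of $\cL$, the choices of $\theta$ form a $\mu_2$-torsor $Q_U$ on $\Crit_{U/B}(f)$. The parity can be changed by adding $z^2$, so oriented charts cover $X$.

\begin{corollary}\label{cor:charts}
Any two oriented charts at $x$ admit an oriented equivalence after each is stabilized a suitable number of times. Any two oriented equivalences with the same source and target are isotopic.
\end{corollary}
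\begin{proof}
The dimensions have the same parity. Stabilize each chart at least once, until the dimensions agree. An equivalence exists by Theorem~\ref{thm:charts}(1). It respects $\theta^{\otimes2}$, so it respects $\theta$ up to a sign which is constant near $x$. If the sign is $-1$, compose with the swap $z_1\leftrightarrow z_2$. The second claim is Theorem~\ref{thm:charts}(2).
\end{proof}

\section{Functoriality of d-critical structures}

In this section we describe the operations in Theorem~\ref{thm:main} by their effect on charts, and extend the definitions to stacks.

\subsection{Four operations}\label{sect:operations}

Let $\pi\colon X\to B$ be a morphism of stacks and $s\in\cS(X/B)$. For each operation we also specify the \defterm{induced charts}, in the case where all the stacks are schemes and $(U,f)$ is a chart.

\begin{enumerate}
\item \emph{Pullback.} Let $\pi'\colon X'\to B'$ map to $\pi$, with $X'\to X\times_BB'$ smooth, and pull back $s$. Locally on $X'$, this smooth morphism is the restriction of a smooth morphism $U'\to U\times_BB'$ to the closed subscheme $X\times_BB'$ \cite[18.1.1]{EGA}. The map $\Omega_{U/B}|_{U'}\to\Omega_{U'/B'}$ is locally split injective, so the critical locus of $f|_{U'}$ is the preimage of that of $f$. Thus $(U',f|_{U'})$ is a chart of $X'$. Every such chart is called induced.

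\item \emph{Pushforward.} Let $p\colon B\to S$ be smooth. Consider the differential over $S$ of the function underlying $s$. Its image in $\bL_{X/B}$ has a given nullhomotopy, so it lifts to a section $\mu$ of $\pi^*\bL_{B/S}$, the \defterm{moment map}. Let $i\colon X_p\to X$ be the zero locus of $\mu$. It is a closed substack, because $\bL_{B/S}$ has Tor-amplitude $\geq0$. On $X_p$ the differential over $S$ is nullhomotopic. This defines $p_*s\in\cS(X_p/S)$, whose image in $\cS(X_p/B)$ is $i^*s$.

In a chart, $\mu$ is $d_Sf|_X$, viewed as a section of $\pi^*\Omega_{B/S}\subset\Omega_{U/S}|_X$. So $X_p$ is $\Crit_{U/S}(f)$. By \eqref{eq:S} the map $\cS(X_p/S)\to\cS(X_p/B)$ is locally injective, so $p_*s$ is the class of $f$. The induced chart is $(U,f)$ regarded over $S$.

\item \emph{Opposite.} Replace $s$ by $-s$. The induced chart is $(U,-f)$.

\item \emph{Product.} Equip $X_1\times X_2\to B_1\times B_2$ with $s_1\boxplus s_2$. The induced chart is $(U_1\times U_2,f_1\boxplus f_2)$.
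\end{enumerate}

Induced charts cover, so the four operations preserve d-critical structures on schemes.

\begin{lemma}\label{lm:induced}
Each operation has the following properties.
\begin{enumerate}
\item An equivalence of charts lifts to an equivalence between any charts induced by them.
\item The stabilization of an induced chart is induced by the stabilized chart. For the opposite this holds up to the equivalence $\id\times\rho$, and for products up to reordering the factors.
\end{enumerate}
\end{lemma}
\begin{proof}
Only (1) for pullbacks needs an argument. Let $a\colon U\to V$ be an equivalence, and let $U',V'$ be induced charts at a point $x'$. Choose fiber coordinates $w$ for $V'\to V\times_BB'$, and extend $w|_{X'}$ to $U'$. Together with $a$, these functions define a germ $U'\to V'$ which is the identity on $X'$ and preserves the functions. It is biholomorphic because it is so on the base $U\times_BB'$ and on the fiber through $x'$, which lies in $X'$.
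\end{proof}

Now let $(\cL,o)$ be an orientation. In the first three cases an induced chart $U'$ comes with a determinant isomorphism $K_{U'}\cong K_U\otimes\mathcal M$, where $\mathcal M$ is $K_{X'/X\times_BB'}$, $K_{B/S}$ and the trivial bundle, respectively. For products we have $K_{U_1\times U_2}\cong K_{U_1}\boxtimes K_{U_2}$. These isomorphisms commute with the identifications in Lemma~\ref{lm:induced}, since $\det\rho=1$ and $\bA^2$ has even dimension.

By Theorem~\ref{thm:charts}(1) their squares, taken over the charts with the parity of $\cL$, glue to isomorphisms of virtual canonical bundles. Hence $\cL\otimes\mathcal M$, respectively $\cL_1\boxtimes\cL_2$, is an orientation. We call it the \defterm{induced orientation}. By construction, \emph{a chart induced by an oriented chart is oriented}, and oriented equivalences lift to oriented equivalences.

For pullbacks the Hessian on $U'$ is pulled back from $U$. So in this case the isomorphism of virtual canonical bundles is, at each point, the square of
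\begin{equation}\label{eq:pointwise}
\det(T_x^\vee X)\otimes K_{X'/X\times_BB',x'}\cong\det(T_{x'}^\vee X').
\end{equation}
In particular it does not depend on $\cL$.

The operations compose, and they commute with one another. Only the commutation of pullback with pushforward needs a comment. Let $X'\to B'\to S'$ map to $X\to B\to S$, with $X'\to X\times_BB'$ and $B'\to B\times_SS'$ smooth. The moment map of $X'$ is the image of $\mu$ under $\bL_{B/S}|_{X'}\to\bL_{B'/S'}|_{X'}$. The cofiber of this map has Tor-amplitude $\geq0$, so the map is injective on sections over every $X'$-scheme. Hence $X'_{p'}=X'\times_XX_p$. This argument is valid for stacks.

In all these cases the two composite operations have common induced charts. The standard isomorphism between the two resulting line bundles matches the orientations of these charts, by associativity and commutativity of determinants. We use it to identify the two orientations.

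\subsection{D-critical structures on stacks}\label{sect:stacks}

Let $X\to B$ be a morphism of stacks. We call $s\in\cS(X/B)$ \defterm{d-critical} if it is so on some cover of this chain by schemes. By \S\ref{sect:operations}, the chains of schemes $X'\to B'$ which are smooth over $X\to B$ and on which $s$ is d-critical then form a basis $\cC$.

The isomorphisms \eqref{eq:pointwise} respect composition. So by Lemma~\ref{lm:descent} the line bundles $K^\vir_{X'/B'}\otimes K_{X'/X\times_BB'}^{\otimes-2}$ descend to a line bundle $K^\vir_{X/B}$. The fiber sequences
\begin{equation}\label{eq:truncated}
\tau^{\geq0}\bL_{X/B,x}\longrightarrow T_{x'}^\vee X'\longrightarrow\bL_{X'/X\times_BB',x'}
\end{equation}
identify its fiber at $x$ with $\det(\tau^{\geq0}\bL_{X/B,x})^{\otimes2}$. An \defterm{orientation} is again a square root.

The four operations commute with pullback to covers. So they preserve d-critical structures on stacks, and the isomorphisms of virtual canonical bundles descend by Lemma~\ref{lm:descent}. Induced orientations are therefore defined by the same formulas.

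\begin{remark}
In \cite{KKPS} the form $s$ is required to be d-critical on every chart by schemes, and orientations are algebraic. Their virtual canonical bundle is an algebraic line bundle on $X^{\mathrm{red}}$, glued from the bundles $K_U^{\otimes2}$ by the same fiberwise identifications, up to the normalization of the Hessian. So every oriented d-critical structure in their sense gives one in ours.
\end{remark}

\section{Perverse pullbacks}

In this section we construct the functor and its compatibilities, first for schemes and then for stacks.

\subsection{Perverse pullbacks for schemes}

Let $\pi\colon X\to B$ be a morphism of schemes with an oriented d-critical structure. For a chart $(U,f)$ of dimension $n$ consider the exact functor
\[\Phi_U\colon\Perv(B)\longrightarrow\Perv(\Crit_{U/B}(f)),\qquad\Phi_U(\cF)=\phi_f(\cF|_U)|_{\Crit_{U/B}(f)}\otimes R[n].\]
An equivalence $a\colon U\to V$ at $x$ gives an isomorphism $a^*\colon\Phi_V\to\Phi_U$ near $x$. The class $\eta$ of Lemma~\ref{lm:plane} and (V3) give an isomorphism
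\[\sigma\colon\Phi_U\xrightarrow{\ \id\boxtimes\eta\ }\Phi_U\boxtimes\phi_q(R[2])\cong\Phi_{U^+}.\]

\begin{theorem}\label{thm:schemes}
There is an exact functor $\pi^\varphi\colon\Perv(B)\to\Perv(X)$ with isomorphisms $\pi^\varphi\cong\Phi_U$ on the domains of all oriented charts, compatible with $\sigma$ and with oriented equivalences. It is unique up to unique isomorphism. For every chart with the parity of $\cL$ we have
\begin{equation}\label{eq:local}
\pi^\varphi(\cF)|_{\Crit_{U/B}(f)}\cong\Phi_U(\cF)\otimes_{\mu_2}Q_U.
\end{equation}
\end{theorem}
\begin{proof}
Let $U,V$ be oriented charts at $x$. By Corollary~\ref{cor:charts} there is an oriented equivalence $a$ from a $k$-fold stabilization of $U$ to an $l$-fold stabilization of $V$. Near $x$ put
\[\tau_{UV}=\sigma^{-k}\circ a^*\circ\sigma^{l}\colon\Phi_V\longrightarrow\Phi_U.\]
This is independent of $a$, by Corollary~\ref{cor:charts} and Lemma~\ref{lm:homotopy}. It is unchanged if we replace $a$ by $a\times\id_{\bA^2}$, because (V1) commutes with (V3). So it depends only on $U$ and $V$. A composite of oriented equivalences is an oriented equivalence, so $\tau_{UV}\tau_{VW}=\tau_{UW}$.

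Perverse sheaves form a stack in the analytic topology \cite[\S10.2]{KS}. Since $a$ is an oriented equivalence at every point near $x$, the germs $\tau_{UV}$ define isomorphisms on overlaps. Hence the objects $\Phi_U(\cF)$ glue, functorially and exactly in $\cF$.

The charts $(U,\theta)$ and $(U,-\theta)$ are related, after one stabilization, by the swap. By Lemma~\ref{lm:plane} the transition map between them is $-1$. This proves \eqref{eq:local}, which in turn shows that $\pi^\varphi(\cF)$ is algebraically constructible.
\end{proof}

An isomorphism of orientations identifies their oriented charts, and so induces an isomorphism of perverse pullbacks. By \eqref{eq:local}, the automorphism $-1$ of $\cL$ acts by $-1$.

\subsection{Compatibilities}

In the following statement every morphism carries the d-critical structure and orientation induced as in \S\ref{sect:operations}.

\begin{proposition}\label{prop:compatibilities}
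Perverse pullbacks for schemes come with the following natural isomorphisms.
\begin{enumerate}
\item For a smooth morphism of chains $(\overline p,p)$ from $\pi'\colon X'\to B'$ to $\pi\colon X\to B$, an isomorphism
\[\alpha\colon(\pi')^\varphi p^\dag\cong\overline p^\dag\pi^\varphi.\]
\item For a finite morphism $c\colon\tilde B\to B$, with projections $\tilde\pi$ and $\overline c$ from $X\times_B\tilde B$ to $\tilde B$ and $X$, an isomorphism
\[\beta\colon\pi^\varphi c_*\cong\overline c_*\tilde\pi^\varphi.\]
\item For a smooth morphism $p\colon B\to S$, with pushforward $\overline\pi\colon X_p\to S$, an isomorphism
\[\gamma\colon\pi^\varphi p^\dag\cong i_*\overline\pi^\varphi.\]
\item If $\cF$ and $\bbD\cF$ are perverse, and $\pi^{\varphi,-}$ is the functor for the opposite structure, an isomorphism
\[\delta\colon\pi^\varphi\bbD\cF\cong\bbD\pi^{\varphi,-}\cF.\]
\item If $\cF_1$, $\cF_2$ and $\cF_1\boxtimes\cF_2$ are perverse, an isomorphism
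\[\TS\colon\pi_1^\varphi\cF_1\boxtimes\pi_2^\varphi\cF_2\cong(\pi_1\times\pi_2)^\varphi(\cF_1\boxtimes\cF_2).\]
\end{enumerate}
The isomorphisms $\alpha,\beta,\gamma$ respect identities and composition, $\delta$ respects biduality, and $\TS$ is unital, associative and commutative. Any two of the five commute with each other. These relations hold with the Koszul sign. The sign is $+1$ when only $\alpha,\beta,\gamma$ occur, and it is $(-1)^{|\cL_1||\cL_2|}$ for the commutativity of $\TS$, where $|\cL|$ denotes the parity.
\end{proposition}
\begin{proof}
Choose an oriented chart $U$, or one for each factor in (5), and a chart induced by it. Use them to compute the two sides.
\begin{itemize}
\item We define $\alpha$ by (V1) for the smooth morphism $U'\to U$.
\item We define $\beta$ by base change and (V2) for $U\times_B\tilde B\to U$.
\item We define $\gamma$ to be the identity of $\phi_f(\cF|_U)\otimes R[\dim(U/S)]$. This complex is supported on $\Crit_{U/S}(f)$ because $\cF$ comes from $S$.
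\item We define $\delta$ by (V4) and the evaluation $(\bbD\cF)|_U[n]\otimes\cF|_U[n]\to\omega_B|_U[2n]=\omega_U$. The last identification uses the complex orientation of the fibers, so equivalences preserve it.
\item We define $\TS$ by (V3).
\end{itemize}

These local isomorphisms glue if their germs do not depend on the charts. By Corollary~\ref{cor:charts}, it is enough to change $U$ by an oriented equivalence or by one stabilization.

An oriented equivalence lifts to the induced charts, by Lemma~\ref{lm:induced}(1). It does not change the isomorphism, because all the maps used commute with (V1).

For a stabilization we use Lemma~\ref{lm:induced}(2). All the maps used commute with (V3), and the even shift $R[2]$ produces no signs. So for $\alpha,\beta,\gamma$ and $\TS$, the isomorphism for $U^+$ is the product of the one for $U$ with the identity of $\phi_q(R[2])$, and it commutes with $\sigma$. For $\delta$, the pairing for $U^+$ is the product of the pairings for $U$ and for $\bA^2$. The identifications of the two sides insert $\eta$ and $\rho^*\eta$, which pair to $1$ by Lemma~\ref{lm:plane}.

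Finally, each relation is an equality of morphisms of perverse sheaves, so it can be tested locally. In one oriented chart and the charts induced by it, it is a relation from Lemma~\ref{lm:formal} tensored with a diagram of shifts. For $\alpha,\beta,\gamma$ the shifts are only added, never permuted. For the commutativity of $\TS$ the factors $R[n_1]$ and $R[n_2]$ are exchanged, and $n_j$ has the parity of $\cL_j$.
\end{proof}

\subsection{Perverse pullbacks for stacks}

We can now prove the precise form of the main theorem, which is the subject of \cite[\S5.7]{KKPS}.

\begin{theorem}\label{thm:stacks}
Let $\pi\colon X\to B$ be a morphism of stacks with an oriented d-critical structure. There is an exact functor $\pi^\varphi\colon\Perv(B)\to\Perv(X)$, which for schemes is that of Theorem~\ref{thm:schemes}. The isomorphisms $\alpha,\beta,\gamma,\delta,\TS$ and the relations of Proposition~\ref{prop:compatibilities} hold for stacks.

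If $R$ is a field, $\pi^\varphi$ extends to a $t$-exact functor $\Dbc(B)\to\Dbc(X)$, together with all these isomorphisms and relations. It extends further to a colimit-preserving $t$-exact functor $\bD(B)\to\bD(X)$, together with $\alpha,\beta,\gamma,\TS$ and their relations.
\end{theorem}
\begin{proof}
For $\pi'\colon X'\to B'$ in the basis $\cC$ of \S\ref{sect:stacks}, put $d=\dim(B'/B)$ and $e=\dim(X'/X\times_BB')$. With ordinary pullbacks as transition maps, $\Perv(B')[-d]$ and $\Perv(X')[-d-e]$ are the values of sheaves whose global sections are $\Perv(B)$ and $\Perv(X)$.

The proofs of Theorem~\ref{thm:schemes} and Proposition~\ref{prop:compatibilities} apply verbatim to shifted perverse sheaves, and with $R[n-e]$ in place of $R[n]$. This gives functors
\[(\pi')^\varphi[-e]\colon\Perv(B')[-d]\longrightarrow\Perv(X')[-d-e]\]
and five isomorphisms between them. Along a morphism of $\cC$, the integer $n-e$ is the same for a chart and for a chart induced by it. So the isomorphism which compares these functors with the transition maps is just (V1), with no shifts involved. It respects composition, and it commutes with the five isomorphisms without any sign.

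Thus the functors form a morphism of sheaves on $\cC$, and Lemma~\ref{lm:descent} produces $\pi^\varphi$. It is exact because exactness is smooth-local. The same lemma extends the five isomorphisms. For $\alpha$ we apply it to the source chain, for $\beta$ and $\delta$ to $X\to B$, for $\gamma$ to $X\to B\to S$, and for $\TS$ to each factor in turn. The relations can be tested on a basis. Their signs are unchanged, since $n-e$ has the parity of $\cL$.

Let $R$ be a field. All the functors on the basis are then exact functors between (shifted) hearts. By Proposition~\ref{prop:Beilinson}, they lift uniquely and coherently to the categories $\Dbc$, along with the isomorphisms between them. The covariant ones then extend to ind-completions. Applying Lemma~\ref{lm:descent} to the sheaves $\Dbc$ and $\bD$ finishes the proof.
\end{proof}

\section{Exact \texorpdfstring{$(-1)$}{(-1)}-shifted symplectic fibrations}

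In this section we deduce Theorem~\ref{thm:main}. Let $B$ be a stack and let $\fX\to B$ be a derived Artin stack locally of finite presentation, with a relative exact $(-1)$-shifted symplectic structure \cite{PTVV,Park}. The exact form restricts to an element $s\in\cS(X/B)$ on the classical truncation $X$.

\subsection{Darboux charts}

We use the relative Darboux theorem of Park, which extends that of \cite{BBBBJ}.

\begin{theorem}[{\cite[Corollary 4.2.2]{Park}}]\label{thm:Darboux}
Suppose that $B$ is an affine scheme. There are LG pairs $(U,f)$ over $B$, with derived critical loci $Z$, and exact Lagrangian correspondences $Z\leftarrow W\to\fX$ over $B$, such that the maps $W\to\fX$ are smooth and jointly surjective and the maps $W\to Z$ are isomorphisms on classical truncations.
\end{theorem}

\begin{proposition}\label{prop:symplectic}
The form $s$ is d-critical. There is an isomorphism $\det(\bL_{\fX/B})|_X\cong K^\vir_{X/B}$, compatible with base change and products.
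\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:Darboux} over a smooth affine cover of $B$. The exact form on $Z$ is the function $f$ with the tautological nullhomotopy of $d_Bf$. Since the correspondence is exact, $s$ pulls back to the class of $f$ along the smooth morphism $Y=\Crit_{U/B}(f)\to X$. So $s$ is d-critical.

For a point $x$ put $E=\bL_{\fX/B,x}$ and $h_i=\dim\rH^i(E)$ for $i\geq0$. We have $\tau^{\geq0}E=\tau^{\geq0}\bL_{X/B,x}$. The symplectic form identifies $\rH^{-1-i}(E)$ with $\rH^i(E)^\vee$, and so gives an isomorphism
\[\lambda_x\colon\det(E)\cong\det(\tau^{\geq0}E)^{\otimes2}=K^\vir_{X/B,x}.\]
We claim that there are universal constants $c_i\in\C^\times$ such that $(\prod_ic_i^{h_i})\lambda_x$ is continuous in $x$. This is enough, since the formula is compatible with base change and products.

Continuity can be tested on $Y$, with $B$ affine. Put $P=\bL_{W/\fX}$, $e=\operatorname{rk}P$ and $n=\dim(U/B)$. On $W$ we have fiber sequences
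\[\bL_{\fX/B}\to\bL_{W/B}\to P,\qquad\bL_{Z/B}\to\bL_{W/B}\to P^\vee[2],\qquad\Omega_{U/B}\to\bL_{Z/B}\to\Omega_{U/B}^\vee[1],\]
the second of which expresses the Lagrangian condition. Their determinants give a continuous isomorphism
\[\Lambda\colon\det(\bL_{\fX/B})|_Y\cong K_U^{\otimes2}\otimes\det(P)^{\otimes-2}\cong K^\vir_{X/B}|_Y.\]
At a point $y$ over $x$ it equals $c\lambda_x$ for some $c\in\C^\times$.

The number $c$ is computed from the three long exact sequences at $y$. The first is the sequence of \eqref{eq:truncated}:
\[0\to\rH^0(E)\to T_y^\vee Y\to\rH^0(P_y)\to\rH^1(E)\to0,\qquad\rH^i(P_y)\cong\rH^{i+1}(E)\quad(i\geq1).\]
By the Lagrangian condition, the second is the transpose of the first with respect to the symplectic forms. The third is
\[0\to T_yY\to T_yU\xrightarrow{H}T_y^\vee U\to T_y^\vee Y\to0.\]
Choose complements, bases, and an orthonormal basis of $N$. This decomposes the linear data into a direct sum of copies of fixed elementary pieces. There are $h_i$ copies of one piece for each $i\geq0$, then $k=\dim T_yY-h_0$ copies of another, and $m=\operatorname{rk}H$ copies of a last one.

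All the isomorphisms entering $\Lambda$ and $\lambda_x$, including $\kappa$, are compatible with direct sums. So $c$ is the value of a universal character on the integer vector $(h_\bullet,k,m)$. Now
\[e=k+\sum_{i\geq1}(-1)^{i-1}h_i,\qquad n=h_0+k+m,\]
so $(h_\bullet,e,n)$ are also coordinates on this lattice. Therefore $c=(\prod_ic_i^{h_i})\,v^ew^n$ for universal constants $c_i,v,w$. Since $e$ and $n$ are locally constant, $(\prod_ic_i^{h_i})\lambda_x=v^{-e}w^{-n}\Lambda_y$ is continuous.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:symplectic}, a square root of $\det(\bL_{\fX/B})$ is an orientation of the d-critical structure $s$. If it has no specified parity, we declare it even. Theorem~\ref{thm:stacks} gives the $t$-exact functor $\pi^\varphi$.

On classical truncations, the operations on symplectic fibrations become those of \S\ref{sect:operations}, and we equip their results with the induced orientations.
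\begin{itemize}
\item For base change, change of sign and products, this is immediate.
\item A smooth pullback in $X$ is given by an exact Lagrangian correspondence $\fX'\leftarrow W\to\fX$, with $W\to\fX$ smooth and $W\to\fX'$ an isomorphism on truncations. It yields a smooth morphism $X'\to X$ along which $s$ pulls back to the form of $X'$.
\item The symplectic pushforward along a smooth morphism $p\colon B\to S$ is the derived zero locus of the moment map \cite[Proposition 2.3.1]{Park}. The moment map and the exact form are obtained by applying the construction of \S\ref{sect:operations}(2) to $\fX$. That construction is natural for $X\to\fX$, so the truncation is $(X_p,p_*s)$.
\end{itemize}
Thus properties (1) and (2) are given by $\alpha$, property (3) by $\gamma$, property (4) by $\beta$, property (5) by $\delta$, and property (6) by $\TS$. \qed

\end{document}
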